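\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{A Koszul model for the cohomology of extraspecial $p$--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give in closed form a differential graded algebra which computes the integral and the mod $p$ cohomology ring of an extraspecial $p$--group, for every prime and every rank. Additively, the mod $p$ calculation reduces to one explicit matrix over a polynomial ring. From this we derive an odd primary version of Quillen's presentation, valid in a sharp range of degrees, and several complete Poincar\'e series. We apply the results to the classifying space for commutativity.
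\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an extraspecial $p$--group of order $p^{2r+1}$ with Frattini quotient $V$. For $p=2$ the ring $H^*(E,\FF_2)$ was determined by Quillen \cite{Q71}. The problem for odd $p$ has been open since then, see \cite{BC92,GL95}. The groups of order $p^3$ are understood \cite{Lew68,Lea92}, and there are detailed calculations for order $p^5$ \cite{TY94,M96,Y05}. For general $r$ the results concern the variety of the ring \cite{TY83}, its Chern subring \cite{GL95}, or its stable quotient \cite{BBP18}. The difficulty is that the spectral sequence of the central extension has differentials beyond those given by transgression and Kudo's theorem. The hope of learning more about this ring is one of the reasons for Okay's study \cite{O18} of the subspace $B(2,E)\subset BE$ assembled from commuting elements \cite{ACT12}.

In this paper we replace the spectral sequence by a formula. Choose generators $g_1,\dots,g_{2r}$ and a central element $q$ of order $p$ such that $g_ig_{r+i}=qg_{r+i}g_i$ for $i\leq r$, all other pairs of generators commute, and $g_i^p=q^{e_i}$. Let $S=\FF_p[z_1,\dots,z_{2r}]$ and
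$$
M=S[u]\otimes\Lambda(a_1,\dots,a_{2r},w),\qquad |a_i|=|w|=1,\quad |z_i|=|u|=2.
$$
We write $a_i,w$ also for the operators of left multiplication, and $\iota_i,\iota_w$ for the dual contractions. Put $\bar z_i=-z_{r+i}$ and $\bar z_{r+i}=z_i$ for $i\leq r$, and define
$$
\Delta_if(u)=f(u+\bar z_i)-f(u),\qquad \tilde a_i=(1+\Delta_i)(a_i-z_i\Delta_i^{p-2}\iota_i).
$$

\begin{thm}\label{main}
For every extraspecial $p$--group $E$ the cohomology $H^*(E,\FF_p)$ is the cohomology of $M$ with respect to the differential
$$
D=\sum_{i=1}^{2r}\left(\Delta_ia_i+z_i\Delta_i^{p-1}\iota_i\right)-\Big(\sum_{i=1}^r\tilde a_i\tilde a_{r+i}+\sum_{i=1}^{2r}e_iz_i\Big)\iota_w .
$$
If $M_r\subset M$ is the subcomplex of elements of degree less than $p^r$ in $u$, then as graded $S$--modules
$$
H^*(E,\FF_p)\cong H^*(M_r)\otimes\FF_p[c],\qquad |c|=2p^r.
$$
For $R=\ZZ$ and $R=\FF_p$ the ring $H^*(E,R)$ is the cohomology ring of the differential graded algebra $\eE$ given by the formulas \eqref{ore} and \eqref{diff} below.
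\end{thm}

\noindent Note that $M_r$ is a free $S$--module of finite rank. The algebra $\eE$ is defined for every central extension of a finite abelian group by a finite cyclic group (Theorem \ref{model}). Resolutions of this size exist by a theorem of Wall \cite{W61}, and for groups of class two Huebschmann \cite{H89} constructs them by perturbation theory. What is new here is the closed form of the differential and of the product. We obtain it by carrying the construction of Shamash and Eisenbud \cite{Sh69,E80} over to a sequence of elements which are not central. Their failure to be central is absorbed by a derivation, of the kind used for quantum groups at roots of unity \cite{DKP92}.

We do not extract from the model a presentation of $H^*(E,\FF_p)$ valid in all degrees. We do obtain two explicit results for arbitrary rank. In $H^*(V,\FF_p)=S\otimes\Lambda(a_1,\dots,a_{2r})$, for $p$ odd, consider
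$$
\omega=\sum_{i=1}^ra_ia_{r+i},\qquad \theta_j=\sum_{i=1}^{2r}\bar z_i^{p^j}a_i,\qquad \zeta_j=\sum_{i=1}^{2r}z_i\bar z_i^{p^j}.
$$
These classes generate the Steenrod closure of $\omega$. Quillen's theorem turns out to hold in low degrees with one extra generator.

\begin{thm}\label{stable}
Let $p$ be odd and let $E$ have exponent $p$. There is a ring homomorphism
$$
H^*(V,\FF_p)/(\omega,\theta_0,\theta_1,\dots,\zeta_1,\zeta_2,\dots)\otimes\Lambda(y)\rightarrow H^*(E,\FF_p),\qquad |y|=2p-1,
$$
which extends inflation and is bijective in degrees $\leq r$. It is not surjective in degree $r+1$.
\end{thm}

The second result is a calculation in all degrees when $\ZZ/p$ is replaced by $\ZZ/p^k$. Write $[m]_x=1+x+\cdots+x^{m-1}$ and let $h_n$ denote the complete symmetric polynomial of degree $n$.

\begin{thm}\label{heis}
Let $p$ be any prime and $k\geq2$. Let $G$ be the central product of $\ZZ/p^{k+1}$ with the Heisenberg group of $(\ZZ/p^k)^{2r}$. The Poincar\'e series of $H^*(G,\FF_p)$ is
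$$
(1+t)\sum_{j=0}^{2r}t^{2r-j}\,h_{2r-j}\big([1]_{t^2},[p]_{t^2},\dots,[p^j]_{t^2}\big)\,
\frac{\prod_{i=1}^j(1+t^{2p^i+1})}{(1-t^2)^j(1-t^{2p^j})}.
$$
\end{thm}

\noindent For the Heisenberg group with $r=1$ see \cite{GG22}. We also give a closed formula for the Poincar\'e series of the extraspecial group of order $p^5$ and exponent $p$ (Theorem \ref{p5}). That calculation overlaps with \cite{TY94,Y05}, and is included to show the model at work in all degrees.

The paper is organized as follows. In \S\ref{prelim} we collect some facts about the classes $\omega,\theta_j,\zeta_j$. The model is constructed in \S\ref{resolving}, and Theorem \ref{stable} is proved in \S\ref{low}. Poincar\'e series are computed in \S\ref{series}. In \S\ref{app} we return to $B(2,E)$ and to a question raised in \cite{O18}.

\section{Preliminaries}\label{prelim}

In this section we work in $\Omega=S\otimes\Lambda(a)$, where $\Lambda(a)=\Lambda(a_1,\dots,a_{2r})$. The part of exterior degree $i$ is denoted by $\Omega^i$, and $\mm\subset S$ is the ideal generated by the $z_i$.

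\subsection{Division of forms}
We use the following theorem of Saito \cite{Sa76}. Let $F$ be a free module of finite rank over a noetherian commutative ring, let $f_0,\dots,f_j\in F$, and suppose that the coefficients of $f_0\wedge\cdots\wedge f_j$ generate an ideal of depth greater than $i$. Then every $x\in\Lambda^iF$ with $f_0\wedge\cdots\wedge f_j\wedge x=0$ lies in the ideal $(f_0,\dots,f_j)$.

By \cite{TY83} the sequence $\zeta_1,\dots,\zeta_r$ is regular. So for $h\leq r$ the ring $S_h=S/(\zeta_1,\dots,\zeta_h)$ is Cohen--Macaulay of dimension $2r-h$.

\begin{lem}\label{divide}
Let $h\leq r$ and $x\in S_h\otimes\Lambda^i(a)$ with $i<2r-h-j$. If $\theta_0\cdots\theta_jx=0$ then $x\in(\theta_0,\dots,\theta_j)$.
\end{lem}
\begin{proof}
The coefficients of $\theta_0\cdots\theta_j$ are Moore determinants. Their zero set is the union of the $\FF_p$--rational subspaces of dimension $j$. Hence they generate an ideal of depth at least $2r-h-j$ in $S_h$.
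\end{proof}

\begin{lem}\label{lines}
The ideal $I\subset S$ of coefficients of $\theta_0\theta_1$ is the ideal of the union of the rational lines. In particular $\zeta_j\in I$, and no non-zero element of $S/I$ is killed by $\mm$. The Poincar\'e series of $S/I$ is
$$
Y=1+\frac{t^2}{1-t^2}\sum_{i=0}^{2r-1}[p]_{t^2}^i .
$$
\end{lem}
\begin{proof}
The generators are $z_iz_j^p-z_i^pz_j$. So $S/I$ is spanned by the monomials in which every variable after the first one that occurs has exponent less than $p$. These are counted by $Y$. Take a non-trivial linear combination of them of a fixed positive degree, and let $j$ be the largest index of a first variable. Setting $z_1=\cdots=z_{j-1}=0$ and $z_j=1$ leaves a non-zero polynomial with all exponents less than $p$. This is non-zero at some rational point.
\end{proof}

\subsection{The Lefschetz operator}
Note that $\omega^p=0$. The next lemma is a form of a known fact about Boolean algebras, see \cite{MS96}.

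\begin{lem}\label{lef}
Let $0\leq s\leq p$ and $x\in\Lambda^i(a)$ with $i+s\leq r$. If $\omega^sx=0$ then $x\in\omega^{p-s}\Lambda(a)$.
\end{lem}
\begin{proof}
The cases $s=0$, $s=p$ and $r=0$ are trivial. We use induction on $r$. Write $\omega=\omega'+e$ with $e=a_ra_{2r}$, and $x=x_0+ex_1+a_rx_2+a_{2r}x_3$, where the $x_k$ do not involve $a_r,a_{2r}$. The hypothesis applies directly to $x_2,x_3$, so we may assume they vanish. Then $\omega'^sx_0=0$ and $\omega'^sx_1+s\omega'^{s-1}x_0=0$. Hence $\omega'^{s+1}x_1=0$, and $x_1=\omega'^{p-s-1}x'$ by induction. Subtracting $\omega^{p-s}x'/(p-s)$ from $x$ we may assume $x_1=0$. Now $\omega'^{s-1}x_0=0$, so $x_0$ is a multiple of $(\omega-e)^{p-s+1}$, and thus of $\omega^{p-s}$.
\end{proof}

\section{Resolving central extensions}\label{resolving}

In this section $R$ is $\ZZ$ or $\FF_p$. We construct the model for a larger class of groups and then prove Theorem \ref{main}.

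\subsection{The algebra $\eE$}
Fix positive integers $m,m_1,\dots,m_n$, integers $e_i\geq0$, and an antisymmetric integer matrix $(b_{ij})$ such that $m$ divides every $m_jb_{ij}$. Let $\Gamma$ be the central extension of $\ZZ^n$ by an infinite cyclic group $\langle q\rangle$ with generators $g_i$ and relations $g_ig_j=q^{b_{ij}}g_jg_i$. The elements $g_i^{m_i}$ are central modulo $q^m$. Put
$$
G=\Gamma/\langle q^m,\ g_1^{m_1}q^{-e_1},\dots,g_n^{m_n}q^{-e_n}\rangle .
$$
This is a central extension of $\bar G=\prod\ZZ/m_i$ by $\ZZ/m$, and every such extension arises in this way.

Let $Q=R\Gamma$ and adjoin central variables $z_1,\dots,z_n$. The element $W_0=\sum z_i(g_i^{m_i}-q^{e_i})$ of $Q[z]$ is central modulo the central non-zero-divisor $q^m-1$. We therefore have a derivation $\delta$ of $Q[z]$ and an Ore extension $A=Q[z][u;\delta]$ defined by
\begin{equation}\label{ore}
ux-xu=\delta(x)=\frac{xW_0-W_0x}{q^m-1},\qquad x\in Q[z].
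\end{equation}
As a right $Q$--module $A$ is free on the monomials in $z_i,u$. It is graded with $|z_i|=|u|=2$. The key observation is that
$$
W=W_0+(q^m-1)u
$$
is central in $A$. It commutes with $Q[z]$ by \eqref{ore}, and with $u$ because $\delta(W_0)=\delta(q)=0$.

Let $\Lambda=\Lambda_R(a_1,\dots,a_n,w)$ and $\eE=A\otimes_R\End_R(\Lambda)$. Define elements of $\eE$ by
\begin{equation}\label{diff}
\begin{gathered}
\alpha_i=(g_i-1)a_i+z_i[m_i]_{g_i}\iota_i,\qquad D_0=\sum_i\alpha_i,\qquad D_1=\frac{W-D_0^2}{q-1},\\
D=D_0+(q-1)w+D_1\iota_w .
\end{gathered}
\end{equation}
The division is possible since $\alpha_i^2=z_i(g_i^{m_i}-1)$ and distinct $\alpha_i$ anticommute modulo $q-1$. Since $W$ is central, $D_1$ commutes with $D_0$. Moreover $w$ and $\iota_w$ commute with $D_1$ and anticommute with $D_0$. Therefore
$$
D^2=D_0^2+(q-1)D_1=W,
$$
and the graded commutator with $D$ makes $\eE$ a differential graded algebra.

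The element $W$ acts as zero on the left $A$--modules $A\otimes_QRG$ and $A\otimes_QR$. So
$$
J=(A\otimes_QRG)\otimes\Lambda\qquad\text{and}\qquad M(G)=(A\otimes_QR)\otimes\Lambda
$$
are differential graded $\eE$--modules with differential $D$. The first is a complex of finitely generated free right $RG$--modules. Multiplication by the norm element $\nu\in RG$ identifies $M(G)$ with $J^G$.

\begin{thm}\label{model}
The complex $0\rightarrow R\stackrel{\nu}{\rightarrow}J^0\rightarrow J^1\rightarrow\cdots$ is exact. The algebra map $\eE\rightarrow\End_{RG}(J)$ and the evaluation map $\eE\rightarrow M(G)$, $\phi\mapsto\phi(1)$, are quasi-isomorphisms. Consequently
$$
H^*(G,R)\cong H^*(\eE)\cong H^*(M(G)),
$$
and the first isomorphism is multiplicative.
\end{thm}
\begin{proof}
Write $J=R[z,u]\otimes RG\otimes\Lambda$ and give it the decreasing filtration by the total degree in the $a_i$ and $z_i$. This filtration is finite in each degree. Commuting an element of $Q$ past $u$ produces a multiple of some $z_i$. Hence the associated graded differential is $(q-1)w+[m]_qu\,\iota_w$. This is the periodic complex of $\ZZ/m$ with coefficients in the free module $RG$. It follows that the subcomplex
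$$
J'=R[z]\otimes[m]_qRG\otimes\Lambda_R(a_1,\dots,a_n)
$$
is quasi-isomorphic to $J$. Now $[m]_qRG\cong R\bar G$, and $D$ acts on $J'$ as $D_0$. So $J'$ is the tensor product of the periodic coresolutions of $R$ over the groups $\ZZ/m_i$. This proves exactness.

An exact complex of free $R$--modules splits over $R$, and free $RG$--modules are injective relative to $R$. Thus the cohomology ring of $\End_{RG}(J)$ is $\Ext^*_{RG}(R,R)$, and evaluation at $\nu$ is a quasi-isomorphism $\End_{RG}(J)\rightarrow J^G$. It remains to show that $\eE\rightarrow M(G)$ is a quasi-isomorphism.

Filter both sides by the degree in $A$. Again the filtration is finite in each degree. In the associated graded complexes $D$ is replaced by
$$
D'=d+(q-1)w-\frac{d^2}{q-1}\,\iota_w,\qquad d=\sum_i(g_i-1)a_i .
$$
Let $P=Q\otimes\Lambda^\vee$, with differential given by right composition with $D'$. Evaluation becomes the map $(A\otimes\Lambda)\otimes_QP\rightarrow(A\otimes\Lambda)\otimes_QR$ induced by the augmentation of $P$. Since $A\otimes\Lambda$ is a direct sum of bounded complexes of free right $Q$--modules, it suffices to show that $P$ resolves $R$.

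Write $P=P_0\oplus P_1$, where $P_0$ and $P_1$ are dual to the monomials without and with $w$. The differential has a bijective component $P_1\rightarrow(q-1)P_0$. So the subcomplex $(q-1)P_0\oplus P_1$ is acyclic. The quotient is the Koszul complex of $g_1-1,\dots,g_n-1$ over $R[\ZZ^n]$, which resolves $R$.
\end{proof}

The proof identifies two natural maps. The inclusion $J'\subset J$ shows that inflation from $\bar G$ is induced by the inclusion of the elements of $M(G)$ which do not involve $u,w$. Restriction to $\langle q\rangle$ is induced by $a_i,z_i\mapsto0$. Indeed this substitution, together with the projection $RG\rightarrow R\langle q\rangle$, maps $J$ equivariantly to the periodic coresolution for $\langle q\rangle$ and preserves the norm elements.

\subsection{The small complex}
Let $R=\FF_p$ and suppose that $m$ and the $m_i$ are powers of $p$ greater than $1$. Put $\bar z_i=\sum_j(m_jb_{ji}/m)z_j$, and define $\Delta_i$ as in the introduction.

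\begin{pro}\label{small}
We have $M(G)=\FF_p[z,u]\otimes\Lambda$ with differential $D=D_0-\tilde\omega\,\iota_w$, where
$$
D_0=\sum_i(\Delta_ia_i+z_i\Delta_i^{m_i-1}\iota_i),\qquad
\tilde\omega=\sum_{i<j}b_{ij}\tilde a_i\tilde a_j+\sum_ie_iz_i,
$$
and $\tilde a_i=(1+\Delta_i)(a_i-z_i\Delta_i^{m_i-2}\iota_i)$.
\end{pro}
\begin{proof}
Let $q$ act trivially on $\FF_p[z,u]$ and let $g_i$ act as $1+\Delta_i$. Then $g_i^p$ acts trivially. Hence
$$
\delta(g_i)=\sum_jz_j\frac{q^{m_jb_{ij}}-1}{q^m-1}\,g_j^{m_j}g_i
$$
acts as $-\bar z_ig_i$, and so does $ug_i-g_iu$. Thus $\FF_p[z,u]$ is an $A$--module, and comparing bases shows that it is $A\otimes_Q\FF_p$. The formula for $D_0$ follows from $[m_i]_g=(g-1)^{m_i-1}$.

Write $\alpha_i=\sum_kg_i^kc_{ik}$, where $c_{ik}$ is a linear combination of $a_i$ and $z_i\iota_i$. Then
$$
D_1=[m]_qu-\sum_i[e_i]_qz_i-\sum_{i<j}\sum_{k,l}\frac{q^{klb_{ij}}-1}{q-1}\,g_j^lg_i^kc_{ik}c_{jl}.
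$$
At $q=1$ this is $-\tilde\omega$, because $\sum_kkg_i^kc_{ik}=g_i\,\partial\alpha_i/\partial g_i=\tilde a_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{chern}
The group $E$ corresponds to $m=m_i=p$ and the standard symplectic matrix $b$. By Theorem \ref{model} and Proposition \ref{small} only the statement about $M_r$ remains. Let $N=(S[u]\otimes\Lambda(a),D_0)$. Up to a shift $M$ is the cone of $\tilde\omega:N\rightarrow N$.

The data $m=p^2$, $m_i=p$, $e_i=0$ and the matrix $pb$ define the almost extraspecial group $E'$. By Proposition \ref{small} we have $M(E')=N\oplus wN$ as complexes. The group $E'$ has a representation of dimension $p^r$ in which $q$ acts as a primitive $p^2$-th root of unity. Its top Chern class restricts non-trivially to $\langle q\rangle$ modulo $p$. Hence
\begin{equation}\label{cocycle}
N\text{ contains a cocycle of the form }u^{p^r}+(\text{terms of lower degree in }u).
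\end{equation}

Let $\eE_0=A/(q-1)\otimes\End(\Lambda(a))$ with differential $[D_0,-]$. Give $\eE_0$ and $N$ the increasing filtration by the degree in $u$. Evaluation $\eE_0\rightarrow N$ is a quasi-isomorphism on each graded piece. This follows as in Theorem \ref{model}, with the Koszul complex in place of $P$. So the class \eqref{cocycle} lifts to a cocycle $c\in\eE_0$ of degree $p^r$ in $u$ whose leading coefficient is cohomologous to $1$. Therefore
$$
\eE_0^{<p^r}\otimes\FF_p[c]\rightarrow\eE_0,\qquad \phi\otimes c^j\mapsto\phi c^j,
$$
is a quasi-isomorphism on graded pieces, and hence a quasi-isomorphism. It is $S$--linear. Like evaluation, it commutes with left multiplication by $\tilde\omega=-D_1$. Passing to cones finishes the proof.\qed

\section{Cohomology in low degrees}\label{low}

In this section $p$ is odd and $e_i=0$. We study $N$ by adjoining the powers $u^{p^j}$ one at a time. Note that $D_0$ vanishes on $\Omega\subset N$, and that $\tilde a_i$ and $\tilde\omega$ act there as $a_i$ and $\omega$.

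\subsection{A filtration}
Put $u_j=u^{p^j}$. The monomials in the $u_j$ with exponents less than $p$ form a basis of $\FF_p[u]$. Let $v_j$ act as $\partial/\partial u_j$ on this basis, so that $v_j^p=0$. If $e(x)=\sum_{k<p}x^k/k!$ then
\begin{equation}\label{exp}
1+\Delta_i=\prod_je(\bar z_i^{p^j}v_j).
\end{equation}
Let $N_h\subset N$ be the subcomplex of elements of degree less than $p^h$ in $u$, and let $H_h=H^*(N_h)$. We identify $N_{h+1}$ with $N_h[v]/(v^p)$ by sending $v^k$ to $v_h^ku_h^{p-1}$. Replacing $v_h$ by an indeterminate $v$ in the formula for $D_0$ gives an operator $\Phi=\sum\Phi_kv^k$ on $N_h[v]$. By \eqref{exp} it satisfies
\begin{equation}\label{curv}
\Phi^2=\sum_iz_i\big(e(\bar z_i^{p^h}v)^p-1\big)\equiv\zeta_{h+1}v^p\mod v^{p+1}.
\end{equation}
The $v$--adic filtration gives a spectral sequence of $S$--modules converging to $H_{h+1}$. Its first page has rows $H_hu_h^k$ for $0\leq k<p$. Up to non-zero scalars $d_1$ is the map $\theta:H_h\rightarrow H_h$ induced by $\Phi_1$. On the image of $\Omega$ this map is multiplication by $\theta_h$. The first part of the next lemma plays the role of Kudo's theorem.

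\begin{lem}\label{kudo}
\textup{(a)} A class $\theta x$ in the top row $k=p-1$ survives to the page $p-1$, and $d_{p-1}(\theta x)=\pm\zeta_{h+1}x$.

\textup{(b)} If $\Phi f\equiv xv^{p-1}$ modulo $v^p$ and $f_0$ is the constant term of $f$, then $\theta[x]=\zeta_{h+1}[f_0]$ in $H_h$. In particular permanent cycles of the top row are killed by $\zeta_{h+1}$.
\end{lem}
\begin{proof}
If $\Phi_0x=0$ then $f=\Phi x/v$ has constant term $\Phi_1x$, and $\Phi f\equiv\zeta_{h+1}xv^{p-1}$ by \eqref{curv}. This gives (a). For (b) compare the coefficients of $v^p$ in $\Phi^2f$.
\end{proof}

Let $\bar\Omega_h=\Omega/(\theta_0,\dots,\theta_{h-1},\zeta_1,\dots,\zeta_h)$, and let $\bar\Omega$ be the quotient by all the $\theta_j$ and $\zeta_j$.

\begin{pro}\label{range}
The inclusion $\Omega\subset N$ induces a map $\bar\Omega\rightarrow H^*(N)$ which is bijective in degrees $\leq r$ and injective in degree $r+1$.
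\end{pro}
\begin{proof}
We prove the same statement for $\bar\Omega_h\rightarrow H_h$ by induction, starting from $H_0=\Omega$. These maps are well defined by the description of $d_1$ and Lemma \ref{kudo}(a). If $2p^h>r$ then neither side changes in the given range when we pass to $h+1$. So assume $2p^h\leq r$.

A class of total degree $\leq r$ outside the bottom row has its coefficient in $\bar\Omega_h$, of degree at most $r-2p^h<2r-2h$. In these degrees Lemma \ref{divide} shows that the kernel of $\theta_h$ on $\bar\Omega_h$ is its image. It also shows that multiplication by $\theta_0\cdots\theta_h$ embeds $\bar\Omega_h/(\theta_h)$ in $S_h\otimes\Lambda(a)$ in these exterior degrees, so $\zeta_{h+1}$ acts injectively there.

Thus in total degrees $\leq r$ the middle rows vanish on the second page, and the top row consists of the classes $\theta_hx$. By Lemma \ref{kudo}(a) these map injectively to the bottom row, onto the multiples of $\zeta_{h+1}$. The statement for $h+1$ follows.
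\end{proof}

\subsection{Proof of Theorem \ref{stable}}
Call a graded $\FF_p[\omega]/(\omega^p)$--module \emph{$l$--exact} if, for $s=1$ and $s=p-1$, every relation $\omega^sx=0$ in degree $\leq l$ implies that $x$ is a multiple of $\omega^{p-s}$.

\begin{lem}\label{exact}
The module $\bar\Omega$ is $(r+1)$--exact.
\end{lem}
\begin{proof}
We may fix the polynomial degree $d$ in the $z_i$, with $2d\leq r+1$. In this degree $\bar\Omega$ agrees with $\bar\Omega_d$. Let $F_j=(S_d\otimes\Lambda(a))/(\theta_0,\dots,\theta_{j-1})$, graded by exterior degree. Since $F_d=\bar\Omega_d$, it suffices to show that $F_j$ is $(r+1-j)$--exact for $j\leq d$. For $j=0$ this is Lemma \ref{lef}.

Assume it for some $j<d$. Let $\omega^sx=0$ be a relation in $F_{j+1}$ of degree at most $r-j$. We argue by induction on that degree. In $F_j$ we have $\omega^s\theta_jx=0$, so $\theta_jx=\omega^{p-s}x'$. Then $\omega^{p-s}x'=0$ is a relation in $F_{j+1}$ of smaller degree. So $x'=\omega^sx_1+\theta_jx_2$ in $F_j$, and $\theta_j(x-\omega^{p-s}x_2)=0$. By Lemma \ref{divide} the map $\theta_j:F_{j+1}\rightarrow F_j$ is injective in degrees less than $r$. Hence $x=\omega^{p-s}x_2$.
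\end{proof}

Proposition \ref{range} and the description of $M$ as a cone give exact sequences
$$
0\rightarrow(\bar\Omega/\omega\bar\Omega)_i\rightarrow H^i(E,\FF_p)\rightarrow\ker(\omega|\bar\Omega)_{i-1}\rightarrow0,\qquad i\leq r,
$$
where subscripts now denote total degree. The first map is inflation and the second takes the coefficient of $w$. Let $y$ be the class of the cocycle $w\omega^{p-1}$. As $y$ has odd degree, the homomorphism of the theorem is well defined.

To compute products with $y$ we use $\eE$. The derivation $\xi_i=g_i\,\partial/\partial g_i$ of $Q[z]$ kills $W_0$. So it extends to $A$ with $\xi_iu=\xi_iW=0$. Applying it to $D^2=W$ shows that $\xi_iD$ is a cocycle of $\eE$. Its value at $1$ is $a_i$. It acts on $\Omega\oplus w\Omega$ as $a_i$ plus a map $w\Omega\rightarrow\Omega$. The $z_i$ are cocycles of $\eE$ as well. Hence for $x\in\Omega$ the coefficient of $w$ in the product $xy$ is $\pm x\omega^{p-1}$.

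By Lemma \ref{exact}, multiplication by $\omega^{p-1}$ maps $\bar\Omega/\omega\bar\Omega$ bijectively onto $\ker\omega$ in degrees $\leq r-1$ of the target. This proves the first claim. Finally $wa_1\cdots a_r$ is a cocycle of degree $r+1$. Its class is not in the image, because $a_1\cdots a_r$ is not a multiple of $\omega$ in $\bar\Omega$.\qed

\section{Poincar\'e series}\label{series}

In this section we compute the cohomology of the small complex in all degrees in two cases.

\subsection{Proof of Theorem \ref{heis}}
The group $G$ corresponds to $m=p^{k+1}$, $m_i=p^k$, $e_i=0$ and $p$ times the standard symplectic matrix. Since $\Delta_i^p=0$ and $k\geq2$, Proposition \ref{small} gives $D=\sum\Delta_ia_i$.

More generally let $K_n=\FF_p[y_1,\dots,y_n,u]\otimes\Lambda(a_1,\dots,a_n)$ with differential $\sum\Delta_ia_i$, where $1+\Delta_i$ translates $u$ by $y_i$. Let $f_n(d)$ be the Poincar\'e series of $H^*(K_n)$ when $|y_i|=|u|=d$. We want $(1+t)f_{2r}(2)$.

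Write $\Delta_1=y_1\sigma$. Then $K_n=a_1K_{n-1}\oplus K'$, where the first summand does not involve $y_1$. The second is the Koszul complex of the operators $\sigma,\Delta_2,\dots,\Delta_n$ on $\FF_p[y,u]$, with exterior generators $y_1a_1,a_2,\dots,a_n$. Let $K''$ be the Koszul complex of $\Delta_2,\dots,\Delta_n$ on $\ker\sigma$. We claim that $H^*(K')$ consists of two copies of $H^*(K'')$, shifted by $0$ and $pd+1$.

To see this we may restrict to polynomials of degree less than $p^h$ in $u$, with $h$ large. They form a free module of rank one over $\FF_p[y][v_0,\dots,v_{h-1}]/(v_j^p)$. By \eqref{exp} the operator $\sigma$ can replace $v_0$ as a generator. So this ring is $C/(\sigma^p)$, where
$$
C=\FF_p[y][\sigma,v_1,\dots,v_{h-1}]/(v_1^p,\dots,v_{h-1}^p).
$$
Lift the $\Delta_i$ to $C$. Our complex is quasi-isomorphic to the Koszul complex of $\sigma^p,\sigma,\Delta_2,\dots,\Delta_n$ over $C$, hence to that of $0,\Delta_2,\dots,\Delta_n$ over $C/(\sigma)$. The two resulting summands correspond to $\ker\sigma$ and $y_1a_1\coker\sigma$. This proves the claim.

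Now $\ker\sigma=\FF_p[y][u^p-y_1^{p-1}u]$, and $1+\Delta_i$ translates the generator by $y_i^p-y_1^{p-1}y_i$. The ring $\FF_p[y]$ is free over the subring generated by these $n-1$ elements. Therefore
$$
f_n(d)=t\,f_{n-1}(d)+\frac{1+t^{pd+1}}{1-t^d}\,[p]_{t^d}^{n-1}f_{n-1}(pd).
$$
In terms of $f_{n,j}=[p^j]_{t^2}^nf_n(2p^j)$ this reads
$$
f_{n,j}=t\,[p^j]_{t^2}f_{n-1,j}+\frac{1+t^{2p^{j+1}+1}}{1-t^2}f_{n-1,j+1},\qquad f_{0,j}=\frac1{1-t^{2p^j}}.
$$
Iterating from $f_{2r,0}$ gives the formula.\qed

\subsection{The group of order $p^5$}
For the rest of this section $p$ is odd, $r=2$ and $e_i=0$. With $Y$ as in Lemma \ref{lines} and $O=(1-t^{2p+2})/(1-t^2)^4$, put
\begin{align*}
L&=(1+4t-t^3-t^{2p+1})O+t^{-2p}(O-Y),\\
B&=t^2Y+t(Y-1)+t^4[p-1]_{t^2},\\
H&=(1-t^{2p^2+2})L+[p-1]_{t^{2p}}B+t^{2p^2-2p}\big((1+t)t^4[p-2]_{t^2}-tB\big),\\
X&=t^2Y+t(Y-1)+t^4[p-1]_{t^{2p}}+t^{2p^2-2p+2}.
\end{align*}

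\begin{thm}\label{p5}
The extraspecial group of order $p^5$ and exponent $p$ has mod $p$ Poincar\'e series
$$
(1+t)(H-t^{-1}X)/(1-t^{2p^2}).
$$
\end{thm}

For $p=3$ the first coefficients are $1,4,9,20,35,57,82,115$. By Theorem \ref{main} we must show that $H_2$ has series $H$ and that the image of $\tilde\omega$ on $H_2$ has series $X$. The first of these statements corresponds to the spectral sequence calculation in \cite{TY94}.

We begin by making $N_2$ homogeneous for a second grading. In $\FF_p[x,x']/(x^p,x'^p)$ the element $e(x)e(x')-e(x+x')$ is divisible by $x+x'$ and has no terms of degree less than $p$. So on $N_2$ we have $\Delta_i=\ell_iU_i$, where
$$
\ell_i=\bar z_iv_0+\bar z_i^pv_1,\qquad U_i\equiv1\mod(\ell_i)+(v_0,v_1)^{p-1}.
$$
In particular $U_i^p=1$. The change of basis $a_i\mapsto U_i^{-1}a_i$ fixes $\Omega$ and turns the differential into
$$
D_0=\sum_i(\ell_ia_i+z_i\ell_i^{p-1}\iota_i).
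$$
We use this form from now on. It still satisfies \eqref{curv} modulo $v^{p+1}$, so Lemma \ref{kudo} applies. Give $\Omega^iu_0^su_1^j$ the \emph{height} $(p-2)i-2(s+j)$. Then $D_0$ raises height by $p$.

The operators $a_i'=a_i-z_i\ell_i^{p-2}\iota_i$ anticommute with $D_0$, and $\omega'=a_1'a_3'+a_2'a_4'$ raises height by $2(p-2)$. The change of basis turns $\tilde a_i$ into $(1+\Delta_i)U_i^{-1}a_i'$, and $\ell_i=[D_0,\iota_i]$ is null-homotopic. Hence on $H_2$
\begin{equation}\label{error}
\tilde\omega=\omega'+(\text{maps raising height by at least }4p-6).
\end{equation}

Let $\vol=a_1a_2a_3a_4$. Let $H_1^i$ be the part of $H_1$ of height $(p-2)i$, and let $T\subset H_1$ be spanned by the classes $\vol\,u_0^s$ for $0\leq s\leq p-3$.

\begin{lem}\label{H1}
We have $H_1=T\oplus H_1^0\oplus\cdots\oplus H_1^3$, where $\mm T=0$ and $\zeta_2$ is injective on each $H_1^i$. The homology of $\theta$ on $H_1$ is $T\oplus B^2\oplus B^3$ with $B^i$ of height $(p-2)i$. Here $B^3\cong\mm/I$, and $B^2$ contains $(S/I)\omega$ with a one-dimensional quotient represented by $\vol\,u_0^{p-2}$. This homology has series $B$, and $H_1/\ker\theta$ has series $L$.
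\end{lem}
\begin{proof}
The differential of $N_1$ is $v_0\theta_0+v_0^{p-1}K$, where $K=\sum z_i\bar z_i^{p-1}\iota_i$ satisfies $\theta_0K+K\theta_0=\zeta_1$. The homology of $\theta_0$ on $\Omega$ is spanned by $\vol$, and $K:\ker\theta_0\rightarrow\Omega/\theta_0\Omega$ is injective. So $H_1$ contains $\Omega/(\theta_0\Omega+K\ker\theta_0)$, and the quotient has basis $\vol\,u_0^s$ for $1\leq s\leq p-2$. Comparing heights gives the decomposition and $\mm T=0$.

Multiplication by $\theta_0$ identifies the image of $\Omega^{\leq3}$ in $H_1$ with $\theta_0\Omega/\zeta_1\ker\theta_0$, a submodule of $\Omega/\zeta_1\Omega$. This embedding extends to
$$
H_1^2=(\Omega^2\oplus\Omega^4u_0^{p-2})\big/\big(\theta_0\Omega^1+\{Kf+\theta_0f\,u_0^{p-2}\mid f\in\Omega^3\}\big)
$$
by $x+x'u_0^{p-2}\mapsto\theta_0x+Kx'$. The extension is injective: if $\theta_0x+Kx'=\zeta_1f$, then applying $\theta_0$ gives $x'=\theta_0f$, and so $\theta_0(x-Kf)=0$. Thus $\zeta_2$ is injective on every $H_1^i$. It follows that $\theta T=0$.

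By Lemma \ref{divide} the homology of $\theta_1$ on $\ker\theta_0$ is $(S/I)\vol$, and on $\theta_0\Omega$ it is $(\mm/I)\vol$. We have $\zeta_1\in I$ and $\theta_0\theta_j\omega=\pm\zeta_j\vol$. So the homology of the image of $\Omega^{\leq3}$ is $(S/I)\omega\oplus\mm/I$. The remaining class $\vol\,u_0^{p-2}$ has connecting image in $\mm/I$ killed by $\mm$, which is zero by Lemma \ref{lines}. This gives $B$. Finally $H_1/\ker\theta$ is the sum of $S_1$, $(S_1\otimes\Lambda^1(a))/(\theta_0,\theta_1)$, and a copy of $I/(\zeta_1)$ shifted down by $2p$. This gives $L$.
\end{proof}

\begin{lem}\label{H2}
In the spectral sequence converging to $H_2$ we have $d_j=0$ for $2\leq j\leq p-2$, and the kernel of $d_{p-1}:\ker\theta\rightarrow\coker\theta$ is $T$. Hence $H_2$ has series $H$ and lies in heights between $0$ and $4(p-2)$.
\end{lem}
\begin{proof}
The differential $d_j$ raises the height of the coefficient in $H_1$ by $p-2j$ and its degree by $2pj+1$. Let $2\leq j\leq p-2$ and argue by induction on $j$. By Lemma \ref{kudo}(a) we need only consider sources in $T$, $B^2$ and $B^3$. The odd heights in $H_1$ are $p-2$ and $3(p-2)$.

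The target of $B^2$ lies strictly between these two heights, so it is zero. The target of $B^3$ is spanned by $\vol\,u_0^{j-1}$, whose degree is too small. The target of $T$ has odd height greater than $p-2$, so it is zero or $\mm/I$. Hence $d_jT=0$ by Lemma \ref{lines}. This last argument also applies to $j=p-1$. Conversely $\ker d_{p-1}\subset T$ by Lemmas \ref{kudo}(b) and \ref{H1}.

The modules $\coker\theta$ and $\ker\theta$ have series $L+B$ and $t^{2p+1}L+B$. Adding up the rows gives $H$ and the bounds on the height.
\end{proof}

By \eqref{error} and these bounds $\tilde\omega=\omega'$ on $H_2$. The next lemma therefore completes the proof of Theorem \ref{p5}.

\begin{lem}
The image of $\omega'$ on $H_2$ has series $X$.
\end{lem}
\begin{proof}
The odd heights in $H_2$ lie between $p-2$ and $3(p-2)$. So the odd part of the image lies in the copy of $B^3$ in the bottom row. It is all of $B^3$ since $\omega\Omega^1=\Omega^3$. This contributes $t(Y-1)$.

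The even part of the image has height at least $2(p-2)$. Let $F$ be the image of $\Omega^2$ in $H_2$. By Lemma \ref{H2}, the even classes of these heights have a basis modulo $F$ with leading terms $\vol\,u_0^su_1^j$, where $s+j\leq p-2$. Since $D_0\equiv0$ modulo $\mm$, taking the coefficient of $\vol$ modulo $\mm$ defines a map $\lambda$ on $H_2$. In these heights its kernel is $F$.

We have $D_0\equiv v_0\theta_0$ modulo $\mm^2$. So the component of a cocycle $x$ in exterior degree $2$ does not involve $u_0$ modulo $\mm$. Thus $\lambda(\omega'x)$ is a polynomial in $u_1$. For $j\leq p-2$ there is a cocycle $\eta_j$ with leading term $\omega u_1^j$, and $\lambda(\omega'\eta_j)=\pm2u_1^j$. This contributes $t^4[p-1]_{t^{2p}}$.

It remains to intersect the image with $F$. By Lemmas \ref{H1} and \ref{kudo}(b), multiplication by $\theta_0\theta_1$ gives an exact sequence
$$
0\rightarrow(S/I)\omega\rightarrow F\rightarrow I/(\zeta_1,\mm\zeta_2)\rightarrow0 .
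$$
Since $\zeta_2\in I$ we can write $\theta_2\omega=\theta_1\beta+\theta_0\gamma$ with $\beta,\gamma\in\Omega^2$. The class $\beta\in F$ maps to $\pm\zeta_2$ and has degree $2p^2-2p+2$. We claim that the intersection is $(S/I)\omega\oplus\FF_p\beta$, which accounts for the remaining terms of $X$.

A power of $I$ multiplies any class $x$ of height $0$ into the image of $S$. So if $\omega'x\in F$, its image in $I/(\zeta_1,\zeta_2)$ is killed by a power of $I$. That image is zero, because $S_2$ is Cohen--Macaulay of dimension two. This gives one inclusion. For the other we must show that $\beta$ is in the image of $\omega'$.

By \eqref{cocycle} we have $\theta_2=D_0f$ for some homogeneous $f\in N_2$. Then $x=\omega'f-\beta u_1-\gamma u_0$ is a cocycle of height $2(p-3)$ and degree $2p^2+2$. The classes $\vol\,u_0^su_1^j$ of this height have smaller degree. So by Lemma \ref{H2} the class of $x$ lies in $S\eta_1+S$, and that of $v_1x$ lies in $S\omega$. But $v_1x=\omega'(v_1f)-\beta$, and $v_1f$ is a cocycle.
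\end{proof}

\section{Classifying space for commutativity}\label{app}

The space $B(2,E)\subset BE$ is the union of the classifying spaces of the abelian subgroups of $E$. In this section $p$ is odd, $E$ has exponent $p$, and cohomology has coefficients in $\FF_p$.

\subsection{Low degrees}
For $r\geq2$ Okay \cite{O18} proves that the universal cover of $B(2,E)$ is a wedge of $r$--spheres. The fundamental group is $\pi=\{(g,g')\in E\times E\mid gg'\in[E,E]\}$, and it maps to $E$ by the first projection.

\begin{cor}
Let $r\geq2$. The map $H^i(BE)\rightarrow H^i(B(2,E))$ is injective for $i\leq r$. In degrees less than $r$ there is a ring isomorphism
$$
H^*(B(2,E))\cong H^*(V)/(\omega,\theta_0,\theta_1,\dots,\zeta_1,\zeta_2,\dots)\otimes\Lambda(y)\otimes H^*(\ZZ/p).
$$
\end{cor}
\begin{proof}
Let $\tau$ be the automorphism of $E$ which inverts each $g_i$ and fixes $q$. Then $(g,k)\mapsto(g,\tau(g)q^k)$ is an isomorphism $E\times\ZZ/p\rightarrow\pi$. The map $B(2,E)\rightarrow B\pi$ is $r$--connected, so the result follows from Theorem \ref{stable}.
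\end{proof}

\subsection{Injectivity}
It is asked in \cite{O18} how close this map is to being injective in general. For $p\geq5$ it always has a kernel, so $H^*(E)$ cannot be found inside $H^*(B(2,E))$ by restriction.

\begin{pro}
If $p\geq5$ then $H^*(BE)\rightarrow H^*(B(2,E))$ is not injective for any $r\geq1$.
\end{pro}
\begin{proof}
The space $B(2,E)$ is the Borel construction on the poset $\mathcal X$ of cosets of abelian subgroups containing the center, see \cite{ACT12,O18}. Let $A\subset E$ be the preimage of an isotropic subspace of dimension $r-1$. Its centralizer is $C=(\ZZ/p)^{r-1}\times E_1$, where $E_1$ is extraspecial of order $p^3$.

Lannes' functor $T_A$ is exact. Its component at the inclusion of $A$ takes $H^*(E)\rightarrow H_E^*(\mathcal X)$ to $H^*(C)\rightarrow H_C^*(\mathcal X^A)$, see \cite{HLS95}. So it suffices to show that the latter map has a kernel. The poset $\mathcal X^A$ consists of the cosets of $A$ and of the $p+1$ maximal abelian subgroups of $C$. Restriction from these subgroups to $A$ is surjective. By the Mayer--Vietoris sequence they detect $H_C^*(\mathcal X^A)$. For $p\geq5$ there is a non-zero class in $H^*(E_1)$ which vanishes on all proper subgroups \cite{Lea92}. Its inflation to $C$ lies in the kernel.
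\end{proof}

\end{document}
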